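\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\LL}{\mathcal L}
\newcommand{\FF}{\mathbb F}
\newcommand{\gb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\begin{document}

\title{\textbf{Derivatives of Tutte Polynomials\\ of $q$-Matroid Perspectives}\\
\large as Generating Functions of Activities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Las Vergnas expressed the partial derivatives of the Tutte polynomial of a matroid perspective as generating functions of activities of subsets. We extend this theorem from Boolean lattices to the subspace lattices over all finite fields. In particular, the Tutte polynomial of every $q$-matroid has nonnegative coefficients. The Boolean proof rests on a partition into intervals. We show that over every finite field such partitions fail to exist in general, and we replace them by weighted partitions.
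\end{abstract}

\noindent AMS Classification: Primary 05B35; Secondary 05A30, 51E20.

\smallskip\noindent
Keywords: matroid, $q$-matroid, perspective, Tutte polynomial, $q$-derivative, internal activity, external activity, Dawson partition, Tutte partition.

\section*{Introduction}

Let $M\to M'$ be a matroid perspective on a finite set $E$. For $A\subseteq E$, write $cr_{M'}(A)$ for its corank in $M'$ and $nl_M(A)$ for its nullity in $M$, and put $rcd(A)=cr_M(A)-cr_{M'}(A)$. The Tutte polynomial of the perspective is
\begin{equation}\label{eq:classical}
t(M,M';x,y,z)=\sum_{A\subseteq E}(x-1)^{cr_{M'}(A)}(y-1)^{nl_M(A)}z^{rcd(A)}.
\end{equation}
A linear order on $E$ gives each subset an internal activity $\iota_{M'}(A)$ and an external activity $\epsilon_M(A)$. The main theorem of M.~Las Vergnas in \cite{LV} states that
\begin{equation}\label{eq:LV}
\frac{\partial^{a+b}t}{\partial x^a\partial y^b}(M,M';x,y,z)
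=a!\,b!\sum_{\substack{cr_{M'}(A)=a\\ nl_M(A)=b}}
x^{\iota_{M'}(A)}y^{\epsilon_M(A)}z^{rcd(A)}.
\end{equation}

For $M=M'$, this is equivalent to an identity of G.~Gordon and L.~Traldi \cite{GT}, and it contains the basis expansion of W.T.~Tutte \cite{Tu} and H.H.~Crapo \cite{Cr}. E.~Gioan \cite{Gi} has given a direct proof for perspectives, and supplied a step left implicit in \cite{LV}. The proofs in \cite{LV,Gi} use a partition of $2^E$ into intervals, which goes back to Crapo and to J.E.~Dawson \cite{Da}.

\medskip
Our aim is to prove \eqref{eq:LV} when the underlying lattice is no longer Boolean. A rank function satisfying the matroid axioms on the subspaces of $\FF_q^n$ is called a \emph{$q$-matroid} \cite{JP}. Rank-metric codes give $q$-matroids, and nested pairs of such codes give perspectives \cite{CJJ}. Ordinary matroids are the case $q=1$.

The Tutte polynomial of a $q$-matroid was proposed by G.~Bollen, H.~Crapo and R.~Jurrius \cite{BCJ}. It counts the parts of a \emph{Tutte partition} of the subspace lattice, whose existence is asserted there without proof. E.~Byrne and A.~Fulcher \cite{BF} proved that Tutte partitions exist provided the lattice has an \emph{interval decomposition}, and raised the problem of covering all $q$-matroids. Their hypothesis is a real restriction: by a theorem of S.~Hitzemann and W.~Hochst\"attler \cite{HH}, it fails for $\FF_2^n$ when $n\ge5$. The polynomial can always be computed from the rank generating function. But to our knowledge it was not known in general that its coefficients are nonnegative, which any formula like \eqref{eq:LV} requires.

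\medskip
Our main tool is a partition with weights. The subspaces left over by a deletion and a contraction need not split into intervals of the required kind. However, each of them lies in the same number of such intervals, so that one may average.

\medskip
Section 1 states the results for a single $q$-matroid. Section 2 proves them for all perspectives and all $q$. The $q$-derivatives of the Tutte polynomial are generating functions of activities, first for an explicit average, and then for a single pair of activities attached to each subspace (Theorem~\ref{thm:main}). For $q=1$ we recover exactly \eqref{eq:LV}. Section 3 extends the 5-variable identity of \cite{LV} and its symmetries.

Section 4 shows that the weights cannot be avoided. In characteristic $p$, a $q$-matroid of rank or nullity at most $n/(12(p-1))$ has a Tutte partition only in the trivial case (Theorem~\ref{thm:no}). Thus the existence assertion of \cite{BCJ} fails over every finite field.

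\section*{Tutte Partitions}

We collect here the notions that we need from \cite{BCJ,BF}.

A \emph{geometry of order $q$} is a finite Boolean lattice if $q=1$, and the lattice of subspaces of $\FF_q^n$ if $q$ is a prime power. We denote it by $\LL$, its height function by $h$, and its greatest element by $V$. Put
\[
[m]=1+q+\dots+q^{m-1},\qquad [m]!=[1][2]\cdots[m],\qquad
\gb mk=\frac{[m]!}{[k]!\,[m-k]!},
\]
with $\gb mk=0$ for $k>m$. The lattice $\LL$ is modular. In each of its intervals, every element is a join of atoms and a meet of coatoms. An interval of length $m$ has $\gb mk$ elements of relative height $k$, and each of them has $q^{k(m-k)}$ complements in the interval. Sections 1 to 3 use no other property of $\LL$, so they also apply to non-Desarguesian planes.

A \emph{matroid $M$ on $\LL$} is given by a nondecreasing submodular function $r_M:\LL\to\mathbb Z$ with $0\le r_M\le h$. We write
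\[
r(M)=r_M(V),\qquad cr_M(A)=r(M)-r_M(A),\qquad nl_M(A)=h(A)-r_M(A).
\]
An element is \emph{independent} if its nullity is $0$, and \emph{spanning} if its corank is $0$. Joining an atom raises the rank by at most $1$, so $nl_M$ is nondecreasing. It is also supermodular. The \emph{minor} $M_I$ on an interval $I=[X,Y]$ has rank function $r_M-r_M(X)$.

The matroid $M$ is \emph{prime-free} if there is an element $Z$, its \emph{centre}, such that $r_M(A)=h(A\vee Z)-h(Z)$ for all $A$. For $q=1$, this means that $M$ consists of loops and coloops. Suppose that $M$ is prime-free, of rank $i$ and nullity $j=h(Z)$. An element $A$ has corank $h(V)-h(A\vee Z)$ and nullity $h(A\wedge Z)$, and it is a complement of $Z$ in $[A\wedge Z,A\vee Z]$. Hence the number of elements of corank $a$ and nullity $b$ is
\begin{equation}\label{eq:count}
\gb ia\gb jb\,q^{(i-a)(j-b)}.
\end{equation}
The rank generating function of $M$ is therefore \cite[Theorem 3]{BCJ}
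\[
R_{ij}(u,v)=\sum_{a\le i,\ b\le j}\gb ia\gb jb\,q^{(i-a)(j-b)}u^av^b .
\]

The polynomials $R_{ij}$ are unitriangular with respect to the monomials, so they form a basis of $\mathbb Z[u,v]$. For any matroid $M$ on $\LL$, there are thus unique integers $t_{ij}$ such that
\[
\sum_{A\in\LL}u^{cr_M(A)}v^{nl_M(A)}=\sum_{i,j}t_{ij}R_{ij}(u,v).
\]
The \emph{Tutte polynomial} of $M$ is $t(M;x,y)=\sum t_{ij}x^iy^j$. For $q=1$ we have $R_{ij}=(1+u)^i(1+v)^j$, and $t$ is the usual Tutte polynomial.

A \emph{Tutte partition} is a partition of $\LL$ into intervals $[X,Y]$ with $X$ independent, $Y$ spanning and $M_{[X,Y]}$ prime-free. If one exists, then $t_{ij}$ is the number of its parts of rank $i$ and nullity $j$, and $t$ is the polynomial of \cite{BCJ,BF}.

\section{Derivatives of $q$-Matroid Tutte Polynomials}

This section gives the construction and the results for one matroid $M$ on a geometry $\LL$ of order $q$. All proofs are in Section 2.

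\medskip
Call an interval $I=[X,Y]$ \emph{admissible} if $X$ is independent and $Y$ is spanning. Let $L_I$ be the greatest element of $I$ having the rank of $X$. Let $C_I$ be the least element of $I$ having the nullity of $Y$. For $q=1$, the set $L_I\setminus X$ consists of the loops of $M_I$, and $Y\setminus C_I$ of its coloops.

We always have $L_I\le C_I$, with equality exactly when $M_I$ is prime-free. An admissible interval with $L_I=C_I$ is called a \emph{cell}, and $Z_I=L_I=C_I$ is its centre. The \emph{internal} and \emph{external activities} of an element $A$ of a cell $I$ are
\[
\iota_I(A)=h(A\vee Z_I)-h(Z_I),\qquad \epsilon_I(A)=h(Z_I)-h(A\wedge Z_I).
\]
Its \emph{activity monomial} is
\[
m_I(A)=q^{-\iota_I(A)\epsilon_I(A)}\,x^{\iota_I(A)}y^{\epsilon_I(A)}.
\]

Now let $I=[X,Y]$ be admissible, of length $\ell$, and not a cell. A \emph{pivot} of $I$ is a pair $(e,H)$, formed of an atom and a coatom of $I$, such that
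\[
e\le C_I,\qquad L_I\le H,\qquad e\not\le H .
\]
Given a pivot, the \emph{children} of $I$ are
\begin{itemize}
\item $[X,H]$ and $[e,Y]$, each with \emph{coefficient} $1$;
\item the intervals $[f,G]$, where $f$ is an atom of $I$, $G$ is a coatom of $I$, $f\le G$, $f\not\le H$ and $e\not\le G$, each with \emph{coefficient} $q^{2-\ell}$.
\end{itemize}
For $q=1$, the first two children are a deletion and a contraction, and there are no others.

A \emph{pivot rule} is a choice of a pivot in every admissible interval which is not a cell. It takes the place of the linear order on $E$. For $q=1$ it amounts to a decision tree, as used for graphs by J.~Courtiel \cite{Co}.

Fix a pivot rule. A \emph{descent} is a sequence of intervals which starts at $\LL$, passes at each step to a child, and ends at a cell. Its weight is the product of the coefficients met on the way. The \emph{weight} $w(I)$ of a cell $I$ is the total weight of the descents ending at $I$.

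The weights of the cells containing a given $A$ add up to $1$, and they are the law of a simple random process. In the current interval, pass to $[X,H]$ if $A\le H$, and to $[e,Y]$ if $e\le A$. Otherwise, pass to a child $[f,G]$ containing $A$, chosen uniformly at random.

\medskip
The $q$-derivative $D_x$ is the linear operator with $D_x(x^i)=[i]x^{i-1}$, and $D_y$ is defined likewise. For $q=1$ these are the ordinary partial derivatives.

\begin{theorem}\label{thm:matroid}
Let $M$ be a matroid on a geometry of order $q$, with any pivot rule. For all integers $a,b\ge0$,
\[
D_x^aD_y^b\,t(M;x,y)=[a]!\,[b]!\sum_{\substack{cr_M(A)=a\\ nl_M(A)=b}}\ \sum_{I\ni A}w(I)\,m_I(A).
\]
Moreover, one can assign to each $A$ a single cell $I(A)\ni A$ of positive weight so that, for all $a,b\ge0$,
\[
D_x^aD_y^b\,t(M;x,y)=[a]!\,[b]!\sum_{\substack{cr_M(A)=a\\ nl_M(A)=b}}m_{I(A)}(A).
\]
\end{theorem}

\begin{corollary}
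The Tutte polynomial of every $q$-matroid has nonnegative integer coefficients.
\end{corollary}

In other words, the rank generating function of a $q$-matroid is always a sum of rank generating functions of prime-free ones. So a homogeneous linear inequality between the numbers of subspaces of given corank and nullity holds for all $q$-matroids if and only if it holds for the numbers \eqref{eq:count}.

\bigskip\noindent
\textbf{Example 1.}
Let $\LL$ be a projective plane of order $q$, and $K$ a line. Put $r_M(K)=1$, and $r_M(A)=\min(2,h(A))$ for $A\ne K$. Then $L_\LL=0$ and $C_\LL=K$. A pivot consists of a point $e$ of $K$ and a line $H$ missing $e$. All the children are cells: $[0,H]$, $[e,V]$, and $q(q^2-1)$ intervals $[f,G]$ of weight $1/q$.

\begin{center}
\begin{tabular}{|l|c||c|c||c|c||c|}
\hline
$A$ & number & $cr$ & $nl$ & $\iota$ & $\epsilon$ & $m_I(A)$\\ \hline\hline
$H$ & $1$ & 0&0&2&0& $x^2$\\
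lines $\ne K$ through $e$ & $q$ & 0&0&1&1& $xy/q$\\
other lines $\ne K$ & $q^2-1$ & 0&0&1&0& $x$\\ \hline
points of $H$ & $q+1$ & 1&0&1&0& $x$\\
$e$ & $1$ & 1&0&0&1& $y$\\
other points & $q^2-1$ & 1&0&0&0& $1$\\ \hline
$V$ & $1$ & 0&1&1&0& $x$\\ \hline
$K$ & $1$ & 1&1&0&0& $1$\\ \hline
$0$ & $1$ & 2&0&0&0& $1$\\ \hline
\end{tabular}

\smallskip Table 1
\end{center}

The five blocks of Table 1 add up to
\[
t=x^2+xy+(q^2-1)x,\qquad D_xt=(q+1)x+y+q^2-1,
\]
\[
D_yt=x,\qquad D_xD_yt=1,\qquad D_x^2t/[2]!=1 .
\]

\section{Derivatives for $q$-Matroid Perspectives}

Two matroids on $\LL$ form a \emph{perspective} $M\to M'$ if
\begin{equation}\label{eq:persp}
r_{M'}(B)-r_{M'}(A)\le r_M(B)-r_M(A)\qquad\text{whenever }A\le B .
\end{equation}
As for matroids on sets, this says that the identity is a strong map \cite{CJJ}. Put $rcd(A)=cr_M(A)-cr_{M'}(A)$, a nonnegative integer. Define integers $t_{ijk}$ by
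\begin{equation}\label{eq:def}
\sum_{A\in\LL}u^{cr_{M'}(A)}v^{nl_M(A)}z^{rcd(A)}=\sum_{i,j,k}t_{ijk}R_{ij}(u,v)z^k ,
\end{equation}
and put $t(M,M';x,y,z)=\sum t_{ijk}x^iy^jz^k$. This is \eqref{eq:classical} when $q=1$, and it is $t(M;x,y)$ when $M=M'$.

An interval $I=[X,Y]$ is now \emph{admissible} if $X$ is independent in $M$ and $Y$ is spanning in $M'$. The element $L_I$ is taken in $M$, and $C_I$ in $M'$. Thus, for $A\in I$,
\begin{equation}\label{eq:LC}
\begin{aligned}
A\le L_I&\iff r_M(A)=r_M(X),\\
A\ge C_I&\iff nl_{M'}(A)=nl_{M'}(Y).
\end{aligned}
\end{equation}
These elements exist because $r_M$ is submodular and $nl_{M'}$ is supermodular. Cells, activities, pivots, children and weights are then defined exactly as in Section 1. The \emph{type} of a cell $[X,Y]$ with centre $Z$ is
\[
(i,j,k)=\bigl(h(Y)-h(Z),\ h(Z)-h(X),\ rcd(X)\bigr).
\]

The following is the main result. Theorem~\ref{thm:matroid} is the case $M=M'$.

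\begin{theorem}\label{thm:main}
Let $M\to M'$ be a perspective on a geometry $\LL$ of order $q$, with any pivot rule.

\smallskip\noindent
{\rm(i)} For all integers $a,b\ge0$,
\[
D_x^aD_y^b\,t(M,M';x,y,z)=[a]!\,[b]!\sum_{\substack{cr_{M'}(A)=a\\ nl_M(A)=b}}\ \sum_{I\ni A}w(I)\,m_I(A)\,z^{rcd(A)}.
\]
{\rm(ii)} One can assign to each $A\in\LL$ a cell $I(A)\ni A$ of positive weight so that the following holds. Put $\iota(A)=\iota_{I(A)}(A)$ and $\epsilon(A)=\epsilon_{I(A)}(A)$. Then, for all $a,b\ge0$,
\[
D_x^aD_y^b\,t(M,M';x,y,z)=[a]!\,[b]!\sum_{\substack{cr_{M'}(A)=a\\ nl_M(A)=b}}
q^{-\iota(A)\epsilon(A)}x^{\iota(A)}y^{\epsilon(A)}z^{rcd(A)}.
\]
In particular, all the $t_{ijk}$ are nonnegative integers.
\end{theorem}

The proof needs a description of the cells and a splitting step. We write $r=r_M$ and $r'=r_{M'}$.

\begin{lemma}\label{lem:cell}
Let $I=[X,Y]$ be an interval.

\smallskip\noindent
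{\rm(i)} We have $L_I\le C_I$. Equality holds if and only if $M_I$ and $M'_I$ are equal and prime-free, and their centre is then $L_I$.

\smallskip\noindent
{\rm(ii)} Suppose that $I$ is a cell of type $(i,j,k)$. Then every $A\in I$ satisfies
\[
\iota_I(A)=i-cr_{M'}(A),\qquad \epsilon_I(A)=j-nl_M(A),\qquad rcd(A)=k .
\]
The number of $A\in I$ with $cr_{M'}(A)=a$ and $nl_M(A)=b$ is given by \eqref{eq:count}.
\end{lemma}

\begin{proof}
(i) Write $L=L_I$ and $C=C_I$. The nullity in $M'$ is constant on $[C,Y]$, and $r$ is constant on $[X,L]$. By submodularity and \eqref{eq:persp},
\begin{align*}
h(L\vee C)-h(C)&=r'(L\vee C)-r'(C)\\
&\le r'(L)-r'(L\wedge C)\le r(L)-r(L\wedge C)=0 .
\end{align*}
Hence $L\le C$.

Suppose that $L=C=Z$, and let $A\in I$. Since $r(A\wedge Z)=r(Z)=r(X)$, submodularity gives $r(A\vee Z)=r(A)$. By \eqref{eq:persp}, we also have $r'(A\vee Z)=r'(A)$ and $r'(Z)=r'(X)$. Next,
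\[
h(A\vee Z)-h(Z)=r'(A\vee Z)-r'(Z)\le r(A\vee Z)-r(Z)\le h(A\vee Z)-h(Z).
\]
Therefore
\begin{equation}\label{eq:rank}
r(A)-r(X)=r'(A)-r'(X)=h(A\vee Z)-h(Z).
\end{equation}
Conversely, if \eqref{eq:rank} holds on $I$ for some $Z\in I$, then $L=Z=C$ by \eqref{eq:LC} and the modularity of $h$.

(ii) By \eqref{eq:rank}, the function $r-r'$ is constant on $I$, and so is $rcd$. Since $I$ is admissible, $cr_{M'}(A)$ and $nl_M(A)$ are the corank and the nullity of $A$ in the prime-free minor on $I$. They equal $h(Y)-h(A\vee Z)$ and $h(A\wedge Z)-h(X)$. This gives the activities, and the count follows from \eqref{eq:count}.
\end{proof}

\begin{lemma}\label{lem:split}
Let $I=[X,Y]$ be an admissible interval which is not a cell. Then $I$ has a pivot. For every pivot, the children of $I$ are admissible, and for each $A\in I$ the coefficients of the children containing $A$ add up to $1$.
\end{lemma}

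\begin{proof}
We have $L_I<C_I$, so some atom $e$ of $I$ lies below $C_I$ and not below $L_I$. As $L_I$ is a meet of coatoms of $I$, one of these coatoms $H$ satisfies $e\not\le H$. Then $(e,H)$ is a pivot.

Let $(e,H)$ be any pivot. If $f\not\le H$ is an atom of $I$, then $f\not\le L_I$. So $r(f)=r(X)+1$, and $f$ is independent in $M$. If $G\not\ge e$ is a coatom of $I$, then $G\not\ge C_I$. So $nl_{M'}(G)=nl_{M'}(Y)-1$, and $G$ is spanning in $M'$. This includes the cases $f=e$ and $G=H$. Hence all the children are admissible.

Let $A\in I$. If $A\le H$, the only child containing $A$ is $[X,H]$. If $e\le A$, it is $[e,Y]$. Suppose that neither holds. Let $\ell$ be the length of $I$, and put $d=h(A)-h(X)$. By modularity, $A$ covers $A\wedge H$ and is covered by $A\vee e$. The number of atoms $f$ of $I$ with $f\le A$ and $f\not\le H$ is therefore
\[
[d]-[d-1]=q^{d-1}.
\]
The number of coatoms $G$ of $I$ with $A\le G$ and $e\not\le G$ is
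\[
[\ell-d]-[\ell-d-1]=q^{\ell-d-1}.
\]
So $A$ lies in exactly $q^{\ell-2}$ children $[f,G]$, each of coefficient $q^{2-\ell}$.
\end{proof}

Together, the two lemmas give the weighted form of the Dawson partition.

\begin{proposition}\label{prop:partition}
For every $A\in\LL$ we have $\sum_{I\ni A}w(I)=1$. The total weight of the cells of type $(i,j,k)$ is $t_{ijk}$.
\end{proposition}

\begin{proof}
The interval $\LL$ is admissible, and a child is shorter than its parent. Applying Lemma~\ref{lem:split} repeatedly writes the constant function $1$ on $\LL$ as $\sum_Iw(I)\mathbf 1_I$, where $I$ runs over the cells. This is the first statement.

Insert this expression in the left side of \eqref{eq:def}. By Lemma~\ref{lem:cell}, a cell $I$ of type $(i,j,k)$ contributes $w(I)R_{ij}(u,v)z^k$. The second statement follows, because the polynomials $R_{ij}z^k$ are linearly independent.
\end{proof}

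\noindent
\textbf{Example 2.}
Let $n=h(V)\ge2$, and fix an atom $e$. Put $r(A)=h(A)$ and $r'(A)=h(A\vee e)-1$. Then $L_{[X,Y]}=X$, while $C_{[X,Y]}$ is $X\vee e$ if $e\le Y$ and $X$ otherwise. So the cells are the intervals $[X,V]$ with $e\le X$, and the intervals $[X,G]$ with $G$ a coatom missing $e$. Every child of $\LL$ is a cell, and there are $q^{n-2}(q^{n-1}-1)$ children $[f,G]$. Hence
\[
t(M,M';x,y,z)=x^{n-1}(1+z)+(q^{n-1}-1)\,x^{n-2}z .
\]
Counting elements gives the identity of J.~Goldman and G.-C.~Rota \cite{GR} for the size $g_n$ of $\LL$:
\begin{equation}\label{eq:GR}
g_n=2g_{n-1}+(q^{n-1}-1)g_{n-2}.
\end{equation}
Lemma~\ref{lem:split} is thus a weighted realization of \eqref{eq:GR}. A different realization, by linear algebra, is due to M.K.~Srinivasan \cite{Sr}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
(i) By Lemma~\ref{lem:cell}, a cell $I$ of type $(i,j,k)$ satisfies
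\[
\sum_{\substack{A\in I,\ cr_{M'}(A)=a\\ nl_M(A)=b}}m_I(A)z^{rcd(A)}
=\gb ia\gb jb\,x^{i-a}y^{j-b}z^k
=\frac{D_x^aD_y^b(x^iy^jz^k)}{[a]!\,[b]!}.
\]
Multiply by $w(I)$, sum over the cells, and apply Proposition~\ref{prop:partition}. That proposition also shows that $t_{ijk}\ge0$.

(ii) Consider the quintuples $\tau=(a,b,i,j,k)$. If $cr_{M'}(A)=a$ and $nl_M(A)=b$, let $\pi(A,\tau)$ be the total weight of the cells of type $(i,j,k)$ containing $A$. Otherwise put $\pi(A,\tau)=0$. By Proposition~\ref{prop:partition} and Lemma~\ref{lem:cell},
\[
\sum_\tau\pi(A,\tau)=1,\qquad
\sum_A\pi(A,\tau)=n_\tau:=t_{ijk}\gb ia\gb jb\,q^{(i-a)(j-b)}.
\]
The number $n_\tau$ is an integer, since $t_{ijk}$ is an integer by its definition \eqref{eq:def}.

Form a bipartite graph with $\LL$ on one side, and $n_\tau$ copies of each $\tau$ on the other. Join $A$ to the copies of $\tau$ when $\pi(A,\tau)>0$. Both sides have $|\LL|$ vertices. If $S\subseteq\LL$, and $T$ is the set of quintuples having a neighbour in $S$, then
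\[
|S|=\sum_{A\in S}\sum_{\tau\in T}\pi(A,\tau)\le\sum_{\tau\in T}n_\tau .
\]
By Hall's theorem there is a perfect matching. If $A$ is matched with a copy of $(a,b,i,j,k)$, choose for $I(A)$ a cell of type $(i,j,k)$ and of positive weight containing $A$.

By Lemma~\ref{lem:cell}, the summand $m_I(A)z^{rcd(A)}$ depends only on the quintuple of the pair $(A,I)$. Each quintuple $\tau$ occurs with total weight $n_\tau$ in (i), and exactly $n_\tau$ times in (ii). So the two sums are equal.
\end{proof}

Lemma~\ref{lem:split} also gives a deletion--contraction formula with no hypothesis on the lattice.

\begin{corollary}
Suppose that $\LL$ has height $n$ and is not a cell, and let $(e,H)$ be a pivot. Write $t_I=t(M_I,M'_I;x,y,z)$. Then
\[
t_\LL=z^{rcd(H)}\,t_{[0,H]}+t_{[e,V]}+q^{2-n}\sum_{[f,G]}z^{rcd(G)}\,t_{[f,G]},
\]
where the sum is over the remaining children of $\LL$.
\end{corollary}

\begin{proof}
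On an admissible interval $[X,Y]$, passing to the minors preserves $cr_{M'}$ and $nl_M$, and lowers $rcd$ by $rcd(Y)$. Apply Lemma~\ref{lem:split} to the left side of \eqref{eq:def}.
\end{proof}

We now check that Theorem~\ref{thm:main} contains \eqref{eq:LV}. Let $\LL=2^E$, with $E$ linearly ordered. For $g\in E$ put $A_{>g}=\{f\in A:f>g\}$, and define $E_{\le g}$ similarly. The definitions of \cite{LV} can be stated as follows. An element $g\notin A$ is externally active if it lies in the closure of $A_{>g}$ in $M$. An element $g\in A$ is internally active if it is a coloop of the restriction of $M'$ to $A_{>g}\cup E_{\le g}$.

\begin{proposition}
Let $q=1$. In each admissible interval $I=[X,Y]$ which is not a cell, take the pivot $(X\cup\{g\},Y\setminus\{g\})$, where $g=\max(C_I\setminus L_I)$. Then each $A\subseteq E$ lies in a unique cell $J$ of positive weight, and
\[
w(J)=1,\qquad \iota_J(A)=\iota_{M'}(A),\qquad \epsilon_J(A)=\epsilon_M(A).
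\]
\end{proposition}

\begin{proof}
Each interval that is split has two disjoint children, both of coefficient $1$. So there is a unique descent whose intervals contain $A$. Let $J=[X_J,Y_J]$ be its last interval, with centre $Z$.

In an interval $I=[X,Y]$, call an element of $Y\setminus X$ \emph{settled} if it is a loop of $M_I$ or a coloop of $M'_I$, that is, if it is not in $C_I\setminus L_I$. By \eqref{eq:persp}, a settled element is a loop of both minors or a coloop of both. It is never used as a pivot, and it keeps its nature along the descent.

Fix $g\in E$. Let $I=[X,Y]$ be the first interval of the descent in which all the elements of $Y\setminus X$ greater than $g$ are settled. The earlier pivots are greater than $g$. Hence $X\subseteq A_{>g}$ and $A_{>g}\cup E_{\le g}\subseteq Y$. Deleting or contracting other elements which are loops or coloops does not affect whether $g$ is a loop or a coloop. So $g$ lies in the closure of $A_{>g}$ in $M$ if and only if it is a loop of $M_I$. Likewise, $g$ is a coloop of $M'$ restricted to $A_{>g}\cup E_{\le g}$ if and only if it is a coloop of $M'_I$.

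In the first case $g\in Z\setminus X_J$, and in the second $g\in Y_J\setminus Z$. If neither case holds, then $g$ is the next pivot, and $g\notin Y_J\setminus X_J$. Therefore the externally active elements form the set $Z\setminus A$, and the internally active elements form the set $A\setminus Z$.
\end{proof}

\begin{remark}
Condition \eqref{eq:persp} cannot be dropped. If it fails, it fails for some cover $A<B$. The minors on $[A,B]$ are then a loop and a coloop, and \eqref{eq:def} gives $t=(x-1)z^{-1}+y-1$. So a pair of matroids on $\LL$ is a perspective if and only if the Tutte polynomials of all its minors have nonnegative coefficients.
\end{remark}

\section{Dualities}

For $q=1$, corank can be exchanged with internal activity, and nullity with external activity \cite{GT,LV}. These symmetries persist in the generating functions for every $q$. Fix activities $\iota,\epsilon$ as in Theorem~\ref{thm:main}(ii), and abbreviate $cr=cr_{M'}(A)$, $nl=nl_M(A)$, and so on. Let
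\[
S_i(x,u)=\sum_{a=0}^i\gb ia\,x^{i-a}u^a
\]
be the Rogers--Szeg\H{o} polynomial, which is $(x+u)^i$ for $q=1$.

\begin{theorem}\label{thm:five}
We have
\[
\sum_{A\in\LL}q^{-\iota\epsilon}\,x^{\iota}u^{cr}y^{\epsilon}v^{nl}z^{rcd}
=\sum_{i,j,k}t_{ijk}\,S_i(x,u)S_j(y,v)z^k .
\]
In particular, the left side is symmetric in $x,u$ and symmetric in $y,v$.
\end{theorem}

\begin{proof}
Multiply the identity of Theorem~\ref{thm:main}(ii) by $u^av^b/([a]!\,[b]!)$, and sum over $a$ and $b$. The symmetries follow from $S_i(x,u)=S_i(u,x)$.
\end{proof}

Applying the symmetries and taking the coefficient of $u^av^b$ gives three more expansions.

\begin{corollary}
The polynomial $D_x^aD_y^b\,t(M,M';x,y,z)/([a]!\,[b]!)$ equals each of
\[
\sum_{\substack{\iota=a\\ nl=b}}q^{-\iota\epsilon}x^{cr}y^{\epsilon}z^{rcd},\qquad
\sum_{\substack{cr=a\\ \epsilon=b}}q^{-\iota\epsilon}x^{\iota}y^{nl}z^{rcd},\qquad
q^{-ab}\sum_{\substack{\iota=a\\ \epsilon=b}}x^{cr}y^{nl}z^{rcd}.
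\]
In particular, $t_{ijk}$ is the number of elements $A$ with $\iota=\epsilon=0$, $cr=i$, $nl=j$ and $rcd=k$.\hfill$\square$
\end{corollary}

\section{Obstructions to Tutte Partitions}

A \emph{Tutte partition} of a perspective is a partition of $\LL$ into cells. One might hope to choose the cells $I(A)$ of Theorem~\ref{thm:main} so that they form such a partition, as they do for $q=1$. We show that this is impossible in general. In this section, $\LL$ is the lattice of subspaces of $V=\FF_q^n$, where $q=p^s$ and $p$ is prime.

\begin{theorem}\label{thm:no}
Let $M\to M'$ be a perspective on $\LL$, and put
\[
c=\min\bigl(r(M),\,n-r(M')\bigr).
\]
If $n\ge12(p-1)c$, then $\LL$ has no partition into two or more admissible intervals. So the perspective has a Tutte partition only if $M=M'$ and $M$ is prime-free.
\end{theorem}

The proof adapts the $p$-rank method by which A.~Blokhuis and G.E.~Moorhouse \cite{BM} excluded ovoids in polar spaces of large rank. A related theorem on generalized ovoids is due to J.~D'haeseleer, F.~Ihringer and K.-U.~Schmidt \cite{DIS}.

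\begin{lemma}\label{lem:rank}
Suppose that $\LL$ is partitioned into at least two intervals. Assume that all their greatest elements have codimension at most $c$, or that all their least elements have dimension at most $c$. Then
\[
q^{n-1}\le\binom{sn+sc(p-1)}{sn}^{2}.
\]
\end{lemma}

\begin{proof}
Taking orthogonal complements exchanges the two assumptions, so we use the first. The part containing $0$ is an interval $[0,Y_0]$ with $Y_0\ne V$. Let $P$ be the set of points not in $Y_0$. Then $|P|\ge q^{n-1}$.

Each $f\in P$ is the least element of its part $[f,Y_f]$. For distinct $f,g\in P$, the subspace $f\vee g$ cannot lie in both parts. Hence
\begin{equation}\label{eq:anti}
g\not\le Y_f\qquad\text{or}\qquad f\not\le Y_g .
\end{equation}

Identify $V$ with $\FF_p^{sn}$, and choose a nonzero vector $v_f$ in each $f\in P$. The subspace $Y_f$ is the common kernel of at most $sc$ linear forms $\lambda$ over $\FF_p$. Its indicator function is $\Phi_f=\prod_\lambda(1-\lambda^{p-1})$, a polynomial of degree at most $d=sc(p-1)$. Put $B_{fg}=\Phi_f(v_g)$. Expanding $\Phi_f$ into monomials gives
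\[
B_{fg}=\sum_{\mu=1}^{\rho}\alpha_\mu(f)\beta_\mu(g),\qquad \rho=\binom{sn+d}{sn},
\]
for suitable functions $\alpha_\mu,\beta_\mu:P\to\FF_p$. Therefore the matrix with entries
\[
B_{fg}B_{gf}=\sum_{\mu,\nu}\alpha_\mu(f)\beta_\nu(f)\cdot\beta_\mu(g)\alpha_\nu(g)
\]
has rank at most $\rho^2$. By \eqref{eq:anti}, this matrix is the identity matrix of order $|P|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:no}]
If $[X,Y]$ is admissible, then $\dim X\le r(M)$ and $\dim Y\ge r(M')$. If $c=0$, any two admissible intervals meet, in $0$ or in $V$. So assume that $c\ge1$, whence $n\ge12$.

Suppose that a partition exists. Expanding $(7/8+1/8)^{N+d}=1$ shows that $\binom{N+d}{N}\le(8/7)^N8^d$. With Lemma~\ref{lem:rank} and $c(p-1)\le n/12$, this gives
\[
p^{n-1}\le(64/49)^n\,64^{c(p-1)}\le\bigl(64\sqrt2/49\bigr)^n<1.85^n .
\]
But $p^{n-1}\ge2^{11n/12}>1.88^n$, a contradiction.

A Tutte partition can therefore only be $\{\LL\}$, and Lemma~\ref{lem:cell}(i) gives the last statement.
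\end{proof}

For instance, the uniform $q$-matroid of rank $1$ on $\FF_q^n$ has no Tutte partition when $n\ge12(p-1)$. For $q=2$, Lemma~\ref{lem:rank} reads $2^{n-1}\le(n+1)^2$, which already fails for $n\ge8$.

\medskip
We can also say exactly which geometries need no weights. Following \cite{HH}, an \emph{interval decomposition} of $\FF_q^n$ is a partition of $\LL$ into intervals $[0,H]$, $[e,V]$ and $q^{n-1}-1$ further intervals $[f,G]$, where $e,f$ are points and $H,G$ are hyperplanes. For a single $q$-matroid, the ``if'' part of the next statement is the existence theorem of \cite{BF}.

\begin{proposition}\label{prop:iff}
Let $n\ge2$. Every perspective on $\FF_q^n$ has a Tutte partition if and only if $\FF_q^n$ has an interval decomposition.
\end{proposition}

\begin{proof}
Take a Tutte partition of the perspective of Example 2. From the list of cells given there, the part containing $e$ is $[e,V]$, and the part containing $0$ is $[0,H]$ for a hyperplane $H$ missing $e$. Each of the $q^{n-1}-1$ points $f\ne e$ outside $H$ is the least element of a part $[f,G]$, with $G$ a hyperplane. By \eqref{eq:GR}, these parts exhaust $\LL$.

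Conversely, take an interval decomposition. Its parts are disjoint, so $e\not\le H$, and every part $[f,G]$ has $f\not\le H$ and $e\not\le G$. For any subspace $W\ge e$, the nonempty intersections of the parts with $[0,W]$ form an interval decomposition of $W$. The general linear group is transitive on non-incident pairs of a point and a hyperplane. Hence every admissible interval which is not a cell is the disjoint union of some of its children. These are admissible by Lemma~\ref{lem:split}, and we conclude by induction on the length.
\end{proof}

By \cite{HH}, the space $\FF_2^n$ has an interval decomposition if and only if $n\le4$. So for $q=2$, all perspectives have Tutte partitions exactly when $n\le4$. For every $q$, Theorem~\ref{thm:no} applied to the pair $M=M'$ of Example 2's matroid $M'$ says nothing, since that matroid is prime-free; but Lemma~\ref{lem:rank} applies directly with $c=1$. The estimate in the proof of Theorem~\ref{thm:no} then shows that $\FF_q^n$ has no interval decomposition when $n\ge12(p-1)$.

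\medskip
Two questions are left open. First, the weights in Theorem~\ref{thm:main}(i) are explicit, but for $q\ge2$ the assignment in (ii) comes from a matching. We have no closed rule for it. By Theorem~\ref{thm:no}, such a rule cannot come from a Tutte partition. Second, Theorem~\ref{thm:no} does not decide the existence of Tutte partitions when $c$ is comparable to $n$. Some condition on $c$ is needed: the perspective from the free matroid to the matroid of rank $0$ has $c=n$, and the singletons form a Tutte partition of it.

\end{document}
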